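\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\err}{\mathtt{err}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hc}{\hat c}
\newcommand{\hs}{\hat s}

\title{\bf The Welfare--Revenue Frontier of Multidimensional\\ Mechanism Design with Side Information}
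\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balcan, Prasad, and Sandholm gave a two-parameter mechanism for general multidimensional environments and bounded its welfare and revenue in terms of prediction errors. We determine all attainable bounds of this kind. Under mild regularity conditions, if truthful mechanisms of any form attain a scale-invariant guarantee in every environment, then so does VCG with a random entry fee. The Pareto frontier of guarantees is therefore parameterized by fee distributions. In particular, revenue $\rho\cdot\OPT-C\sum_i|\err_i|$ is attainable in all environments if and only if $C\ge\rho$ and $\rho+(\rho+C)\ln(1+\rho/C)\le1$. This forces $\rho<1/2$, a barrier that does not exist for a single item. A mechanism that depends on the number of agents $n$ passes the barrier, with $\rho=1-\delta$ and $C=n/(2\delta)$. For small $\delta$ this is optimal up to an absolute constant, whereas the earlier mechanism needs $C=e^{\Omega(1/\delta)}$. We also find the exact frontier for values in $[1,H]$, which improves the known revenue ratio for $k$-dimensional types from $1/(2k\log_2^kH)$ to $1/(1+\ln H)$.
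\end{abstract}

\section{Introduction}

The Vickrey--Clarke--Groves (VCG) mechanism~\cite{V,C,G} maximizes welfare, but it lets each agent keep her whole marginal contribution to that welfare. A designer who could predict these contributions exactly could charge for them and collect the efficient welfare $\OPT$ as revenue. With imperfect predictions he faces a trade-off. Charging too little loses revenue, and charging too much drives agents away and loses welfare as well.

Balcan, Prasad, and Sandholm~\cite{BPS} formulated this problem for arbitrary finite allocation spaces, with predictions about each agent that may depend on the types of all the others. Their main result~\cite[Theorems~4.2 and~4.4]{BPS} bounds the value and payment of each agent, as functions of her prediction error $\err_i$, under a mechanism $\cM_{L,\gamma}$ with two parameters. They ask how far their mechanisms are from the welfare--revenue Pareto frontier and what that frontier is. They suggest affine maximizers as one way to explore it. We answer both questions for worst-case guarantees.

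\subsection{Our contributions}

\paragraph{The frontier}
A \emph{guarantee} credits each agent with some welfare and some revenue, depending on her VCG payment, her marginal contribution, and her predicted marginal contribution. A mechanism attains it if total welfare and total revenue always reach the sums of the credits. The main result of~\cite{BPS} says that a particular two-parameter family of guarantees is attainable.

Our main result, Theorem~\ref{thm:main}, identifies every attainable guarantee that is regular in the sense of Definition~\ref{def:regular}. Each is attained, agent by agent, by a mechanism $\cM_F$ that adds to the VCG payment a random multiple of the predicted contribution. The converse covers all mechanisms that are truthful in expectation. These may choose inefficient allocations, reallocate after excluding an agent, offset a loss on one agent by a gain on another, and inspect the predictors at will. The undominated guarantees correspond one-to-one to distributions $F$ (Corollary~\ref{cor:frontier}).

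\paragraph{Optimal error tolerance}
The exact performance of $\cM_{L,\gamma}$ lies on this frontier, so no attainable regular guarantee improves on it at every error level at once. However, two parameters reach only a small part of the frontier, and they miss natural targets by a wide margin. In Section~\ref{sec:tolerance} we study the target
\begin{equation}\label{eq:target}
\E[\text{revenue}]\ge\rho\cdot\OPT-C\sum_i|\err_i|.
\end{equation}
We find exactly which pairs $(\rho,C)$ are attainable independently of the number of agents. Some $C$ works if and only if $\rho<1/2$. With $n$ agents and $\rho=1-\delta$, we show that the best $C$ is $\Theta(n/\delta)$ for all $n\ge2$ and $\delta\le2^{-8}$. Every tuning of $\cM_{L,\gamma}$ needs $C=e^{\Omega(1/\delta)}$, already for one agent.

\paragraph{Other forms of side information}
For types in $[1,H]^\Gamma$ that lie on known $k$-dimensional subspaces, \cite[Theorem~5.3]{BPS} gives welfare $\OPT/\log_2H$ and revenue $\OPT/(2k\log_2^kH)$. In Section~\ref{sec:other} we give the exact frontier for this setting. It does not depend on $k$, and attaining it does not require knowing the subspaces.

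\subsection{Related work}

\paragraph{Weakest types and entry fees}
Weakest-type payments go back to Krishna and Perry~\cite{KP}. Prasad, Balcan, and Sandholm~\cite{PBS} characterize the revenue-optimal \emph{efficient} mechanism for general type spaces. We drop efficiency, so revenue equivalence no longer restricts the mechanisms that must be considered. The device of adding a random fee to VCG and excluding agents who cannot pay is not ours. It underlies $\cM_{L,\gamma}$, and Micali and Valiant~\cite{MV} earlier used random surcharges scaled by the other bidders' welfare in combinatorial auctions. Our contribution is to show that this device suffices and to find its optimal tunings.

\paragraph{Auctions with predictions}
Following Xu and Lu~\cite{XL}, Caragiannis and Kalantzis~\cite{CK} characterize error-dependent revenue ratios for a single item. Prasad, Sharma, Sun, and Sundar~\cite{PSSS} obtain the exact trade-off between consistency, robustness, and error tolerance for digital goods with a predicted price. These are the closest results to ours. Both concern revenue alone in single-parameter settings. Remark~\ref{rem:single} shows that the single-item answer differs from the multidimensional one. Lu, Wan, and Zhang~\cite{LWZ} combine perfect consistency with constant robustness in single-parameter settings, using value predictions that are fixed before bidding.

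\paragraph{Prior-free pricing}
Price densities proportional to $1/x$ are standard in robust pricing~\cite{BS,EM}. Identity~\eqref{eq:budget} below is the usual equal-revenue calculation, and versions of it appear in~\cite{CK,PSSS}. The goal of describing all attainable benchmarks follows Chen, Gravin, and Lu~\cite{CGL}, who did so for monotone benchmarks in digital goods auctions.

\section{Problem formulation and error-dependent guarantees}

We use the model of~\cite{BPS}. An \emph{environment} consists of $n$ agents, a finite allocation space $\Gamma$, and a predictor $T_i$ for each agent. Agent $i$ has a private type $\theta_i\in\R_{\ge0}^\Gamma$ and quasilinear utility. Her predictor maps the other types $\btheta_{-i}$ to a nonempty set $T_i(\btheta_{-i})\subseteq\R^\Gamma_{\ge0}$, which need not contain $\theta_i$. As in~\cite{BPS}, agents can be excluded. Thus an outcome is an allocation $\alpha$ together with a set of \emph{served} agents. A served agent gets value $\theta_i[\alpha]$ and an excluded agent gets value zero.

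A mechanism maps reported types to a random outcome and payments, and may depend arbitrarily on the environment. We call it \emph{truthful} if, for all reports of the others, honest reporting maximizes each agent's expected utility (IC) and makes it nonnegative (IR). The mechanisms we construct have both properties for every realization of their randomness.

Let $w(\btheta)=\max_\alpha\sum_i\theta_i[\alpha]$, let $\OPT=w(\btheta)$, and let $\alpha^*$ be a maximizer. A mechanism is \emph{welfare consistent} if its welfare is $\OPT$ whenever $\theta_i\in T_i(\btheta_{-i})$ for all $i$. Write
\[
v_i=\theta_i[\alpha^*],\qquad s_i=w(\btheta)-w(0,\btheta_{-i}),\qquad c_i=v_i-s_i
\]
for agent $i$'s efficient value, marginal contribution, and VCG payment. All three are nonnegative. The predicted welfare, predicted contribution, and prediction error are
\[
\widetilde w_i=\inf_{\widetilde\theta_i\in T_i(\btheta_{-i})}w(\widetilde\theta_i,\btheta_{-i}),\qquad
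\Delta_i=\widetilde w_i-w(0,\btheta_{-i}),\qquad
\err_i=\widetilde w_i-\OPT=\Delta_i-s_i.
\]
Note that $\widetilde w_i$ and $\Delta_i\ge0$ depend only on $\btheta_{-i}$. We write $x^\pm=\max\{0,\pm x\}$ and set $s/0=\infty$ for all $s\ge0$.

\begin{definition}[Guarantees]
A \emph{guarantee} is a pair of functions $a:[0,\infty]\to[0,1]$ and $P:\R^3_{\ge0}\to\R$. It is \emph{attainable} if every environment has a truthful mechanism such that
\[
\E[\text{welfare}]\ge\sum_ia(s_i/\Delta_i)\,v_i
\qquad\text{and}\qquad
\E[\text{revenue}]\ge\sum_iP(c_i,s_i,\Delta_i)
\]
at every profile with a unique efficient allocation.
\end{definition}

Exempting ties only strengthens our impossibility results. Our mechanisms meet their bounds at all profiles.

\begin{definition}[Regularity]\label{def:regular}
A guarantee is \emph{regular} if the following hold.
\begin{enumerate}
\item $P$ is bounded on bounded sets, and $P(tc,ts,t\Delta)=tP(c,s,\Delta)$ for all $t>0$.
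\item $a$ is right-continuous, and $P(c',s',\Delta)\to P(c,s,\Delta)$ as $(c',s')\to(c,s)$ with $c'\ge c$, $s'\ge s$.
\item Either $a(\infty)=1$ or $a\equiv0$.
\end{enumerate}
\end{definition}

Homogeneity says that the guarantee does not depend on the unit of currency. The third condition allows two cases. Either agents about whom nothing is predicted are credited their full value, in keeping with welfare consistency, or the guarantee concerns revenue only.

\begin{example}\label{ex:bps}
Fix the rate $L>1$ and the number of steps $K=\lceil\log_L(\Delta_i/\gamma_i)\rceil$ of $\cM_{L,\gamma}$. Theorems~4.2 and~4.4 of~\cite{BPS} then give the regular guarantee
\[
a(t)=\frac{|\{0\le k\le K:1-L^{-k}\le t\}|}{K+1},\qquad
P(c,s,\Delta)=a(s/\Delta)(c+\Delta)-\frac{L\Delta}{(L-1)(K+1)}.
\]
\end{example}

\section{Main mechanism and its guarantees}

\begin{tcolorbox}[colback=white]
\underline{Fee mechanism}\\
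Input: for each agent $i$, a rule for drawing a fee $f_i\ge0$ given $\btheta_{-i}$.
\begin{itemize}
\item Collect the types, compute $\alpha^*$ and all $c_i,s_i$, and draw the fees.
\item Implement $\alpha^*$. If $f_i\le s_i$, serve agent $i$ and charge her $c_i+f_i$. Otherwise exclude her and charge nothing.
\end{itemize}
For a distribution $F$ on $[0,\infty)$, mechanism $\cM_F$ uses $f_i=\Delta_iX_i$ with $X_i\sim F$.
\end{tcolorbox}

Mechanism $\cM_{L,\gamma}$ is the case in which $F$ is uniform on $\{1-L^{-k}:0\le k\le K\}$.

\begin{theorem}
Every fee mechanism is IC and IR. It is welfare consistent if always $f_i\le\Delta_i$.
\end{theorem}
\begin{proof}
Fix $\btheta_{-i}$ and $f_i$. Honest reporting gives utility $(s_i-f_i)^+$. Any other report gives either $0$ or $\sum_j\theta_j[\alpha]-w(0,\btheta_{-i})-f_i\le s_i-f_i$ for some $\alpha$. If $\theta_i\in T_i(\btheta_{-i})$ then $\Delta_i\le s_i$, so agent $i$ accepts every fee up to $\Delta_i$.
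\end{proof}

\subsection{Guarantees}

We identify $F$ with its distribution function, so $F(\infty)=1$. For $X\sim F$ and $\Delta>0$, let
\[
R_F(s)=\E\big[X\one[X\le s]\big]=sF(s)-\int_0^sF,\qquad
P_F(c,s,\Delta)=cF(s/\Delta)+\Delta R_F(s/\Delta),
\]
and let $P_F(c,s,0)=c$. The guarantee $(F,P_F)$ is regular. Since $x\int_x^\infty s^{-2}ds=1$ for $x>0$,
\begin{equation}\label{eq:budget}
F(0)+\int_0^\infty\frac{R_F(s)}{s^2}\,ds=1.
\end{equation}

\begin{theorem}[Agent-wise guarantee]\label{thm:fee}
Under $\cM_F$, agent $i$ has expected value $F(s_i/\Delta_i)v_i$ and expected payment $P_F(c_i,s_i,\Delta_i)$.
\end{theorem}
\begin{proof}
She is served exactly when $X_i\le s_i/\Delta_i$. She then gets $v_i$ and pays $c_i+\Delta_iX_i$.
\end{proof}

\subsection{The Pareto frontier}

We now show that no other mechanism can promise more. The main work is in the following averaged, finite version of this claim, which we prove in Section~\ref{sec:hard}. For $z=(c,s)$ we write $P(z,\Delta)=P(c,s,\Delta)$.

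\begin{proposition}\label{prop:hard}
Let $(a,P)$ be regular and attainable.
\begin{enumerate}
\item[(a)] For every finitely supported distribution $\mu$ on $\R^2_{\ge0}$ and every finite $Q\subset(0,\infty)$, there is a distribution $F$ on $[0,\infty)$ with $F\ge a$ on $Q$ and $\E_{z\sim\mu}P_F(z,1)\ge\E_{z\sim\mu}P(z,1)$.
\item[(b)] $P(c,s,0)\le c$ for all $c,s\ge0$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Main theorem]\label{thm:main}
A regular guarantee $(a,P)$ is attainable if and only if there is a distribution $F$ on $[0,\infty)$ with $a\le F$ and $P\le P_F$ everywhere. In that case $\cM_F$ attains it agent by agent, and $\cM_F$ is welfare consistent if $a(1)=1$.
\end{theorem}
\begin{proof}
Sufficiency is Theorem~\ref{thm:fee}. If $a(1)=1$ then $F(1)=1$, so $f_i\le\Delta_i$.

For necessity, consider distributions on $[0,\infty]$, which form a compact convex set in the weak topology. For finite $s$, the map $F\mapsto F(s)$ is upper semicontinuous and $F\mapsto\int_0^sF=\E(s-X)^+$ is continuous. Hence $P_F(c,s,1)=(c+s)F(s)-\int_0^sF$ is affine and upper semicontinuous in $F$.

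Fix finite sets $Z\subset\R^2_{\ge0}$ and $Q\subset(0,\infty)$. The set
\[
\big\{\xi\in\R^Z:\text{ some $F$ has $F\ge a$ on $Q$ and $\xi_z\le P_F(z,1)-P(z,1)$ for all $z\in Z$}\big\}
\]
is nonempty, closed, convex, and downward closed. If it did not contain $0$, some probability vector $\mu$ would have negative inner product with all its elements. This contradicts Proposition~\ref{prop:hard}(a).

So any finitely many of the closed conditions $F(q)\ge a(q)$ for $q\in(0,\infty)$ and $P_F(z,1)\ge P(z,1)$ for $z\in\R^2_{\ge0}$ can be met together. By compactness one $F$ meets them all. Move any mass at $\infty$ to $0$, which decreases neither $F$ nor $P_F$. Right-continuity gives $F(0)\ge a(0)$. Homogeneity gives $P\le P_F$ for $\Delta>0$, and Proposition~\ref{prop:hard}(b) gives it for $\Delta=0$.
\end{proof}

\begin{corollary}[Pareto frontier]\label{cor:frontier}
The pointwise maximal attainable regular guarantees are exactly the pairs $(F,P_F)$ with $F$ a distribution on $[0,\infty)$.
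\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that $F'\ge F$ and $P_{F'}\ge P_F$ imply $F'=F$. Taking $c=0$ gives $R_{F'}\ge R_F$. Then \eqref{eq:budget} and right-continuity give $F'(0)=F(0)$ and $R_{F'}=R_F$. These data determine the distribution.
\end{proof}

\section{Barriers for arbitrary truthful mechanisms}\label{sec:hard}

This section proves Proposition~\ref{prop:hard}. We first describe the idea. A fee mechanism forfeits the VCG payment of an agent it excludes. A general mechanism could recover that amount by selling her share to someone else, and we must make this unprofitable. We use a deep tree of markets in which the allocation chosen in one market determines which market opens next. The predictors are informative only along the efficient path. A mechanism that reallocates at one level therefore loses its side information at all later levels, so it can profit from reallocation at only one level out of many.

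Let $Z$ be the support of $\mu$. If $a\equiv0$ we may and do take $Q=\emptyset$. Let $N\ge2$ be an integer and $\varepsilon=1/N$. The notations $O(\cdot)$ and $o(1)$ refer to $N\to\infty$, and the bounds they hide depend only on $a,P,\mu,Q$.

\subsection{The environment}

\paragraph{Roles and labels}
A \emph{role} is an element $r$ of the disjoint union of $Z$ and $Q$. Set
\[
(\hc_z,\hs_z)=z+(\varepsilon,\varepsilon)\quad(z\in Z),\qquad(\hc_q,\hs_q)=(0,q+\varepsilon)\quad(q\in Q).
\]
Let $B\ge1$ be a bound on all $\hc_r+\hs_r$ that does not depend on $N$. Let $\bar c=\E_\mu\hc_z$, $\bar s=\E_\mu\hs_z$, and $b=\bar c+\varepsilon$.

A \emph{label} is a pair $(z,t)\in\Lambda=Z\times[N]$, and we call $t$ its \emph{index}. Let $\psi$ be the distribution on $[N]$ with $\psi(t)$ proportional to $N^{-t}$, and let $\varphi(z,t)=\mu(z)\psi(t)$. There are $N$ levels, with sizes $n_1,\dots,n_N$ chosen below. The \emph{scale} of index $t$ at level $\ell$ is $\sigma_{\ell,t}=1/(Nn_\ell\psi(t))$. Thus
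\begin{equation}\label{eq:scales}
\sigma_{\ell,t}=\varepsilon\sigma_{\ell,t+1}\qquad\text{and}\qquad n_\ell\,\varphi(z,t)\,\sigma_{\ell,t}=\mu(z)/N.
\end{equation}
Put $\kappa_\ell(z,t)=\sigma_{\ell,t}\hc_z$, and put $\kappa_\ell(\bot)=0$ for an extra symbol $\bot$. One may think of $\kappa_\ell$ as a quantity of a commodity that everyone values at one per unit.

\paragraph{Agents and allocations}
Let $Y_\ell=(\Lambda\cup\{\bot\})^{n_\ell}$. A \emph{market} of level $\ell$ is an element of $Y_1\times\dots\times Y_{\ell-1}$. Each such market has its own $n_\ell$ agents, called \emph{traders}, one in each \emph{seat} $(\ell,1),\dots,(\ell,n_\ell)$. There is one further agent, the \emph{bank}.

The space $\Gamma$ consists of a dummy allocation $\alpha_0$ and all $y=(y^1,\dots,y^N)\in Y_1\times\dots\times Y_N$ with $\sum_i\kappa_\ell(y^\ell_i)\le b$ for every $\ell$. Allocation $y$ \emph{opens} the $N$ markets $(y^1,\dots,y^{\ell-1})$, and $\alpha_0$ opens none.

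\paragraph{Types}
The bank values $\alpha_0$ at $0$ and values $y$ at $\sum_\ell\big(b-\sum_i\kappa_\ell(y_i^\ell)\big)$.

Consider a trader $j$ in seat $(\ell,i)$ with role $r_j$, index $t$, and scale $\sigma_j=\sigma_{\ell,t}$. If $r_j\in Z$, her type is \emph{ordinary} and her \emph{request} is her label $(r_j,t)$. If $r_j\in Q$, her type is a \emph{test type} and her request is $\bot$. She values $y$ at $0$ unless $y$ opens her market, in which case
\begin{equation}\label{eq:type}
\theta_j[y]=\kappa_\ell(y_i^\ell)+\sigma_j\hs_{r_j}-\varepsilon\sigma_j\one[y^\ell_i\text{ is not her request}].
\end{equation}
An ordinary type also holds a \emph{share} $m_j[e]\in\mathbb Z_N$ for every seat $e$ other than her own. The value $\theta_j[\alpha_0]\in[0,\zeta]$ is an injective encoding of her role, index, and shares (if any). Here $\zeta$ is $\varepsilon\sigma_{N,1}$ divided by the total number of traders.

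The requests define a \emph{path} $x=(x^1,\dots,x^N)$, where $x^\ell$ lists the requests in market $(x^1,\dots,x^{\ell-1})$. The traders of these $N$ markets are \emph{on the path}. Whether a trader is on the path depends only on requests at earlier levels.

\paragraph{The random profile}
Every trader gets an ordinary type, with labels drawn independently from $\varphi$. We then apply standard additive secret sharing. Independently for each seat $e$, the shares $m_j[e]$ of all traders outside seat $e$ are drawn uniformly, subject to their sum modulo $N$ being the index of the on-path trader in seat $e$. This has two consequences for each trader $j$.
\begin{enumerate}
\item[(I1)] Given that $j$ is off the path, $\btheta_{-j}$ is independent of her label.
\item[(I2)] Given that $j$ is on the path and has index $t$, $\btheta_{-j}$ is independent of her role.
\end{enumerate}
For (I1), her label affects neither the path nor the shares. For (I2), the law of the shares for her own seat depends only on $t$. For any other seat, $\btheta_{-j}$ omits the share that she holds, and the remaining shares are independent and uniform whatever the labels are.

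\paragraph{Predictors}
Each predictor outputs a set $[\Delta_j,\infty)^\Gamma$, whose predicted contribution is exactly $\Delta_j$. Let $j$ be a trader in seat $e$ of level $\ell$, and suppose that all other traders have ordinary types. Then $\btheta_{-j}$ reveals whether $j$ is on the path, and it reveals the sum $t\in[N]$ of the shares for $e$ modulo $N$. If she is on the path, set $\Delta_j=\sigma_{\ell,t}$. In every other case, and always for the bank, set $\Delta_j=0$. In the random profile, therefore, $\Delta_j=\sigma_j$ on the path and $\Delta_j=0$ off it.

\paragraph{Sizes}
Let $\#(\nu,\lambda)$ be the number of traders with label $\lambda$ in market $\nu$, and let
\[
D_\ell=\sum_{\nu\text{ of level }\ell}\ \sum_{\lambda\in\Lambda}\left|\frac{\#(\nu,\lambda)}{n_\ell\varphi(\lambda)}-1\right|.
\]
By \eqref{eq:scales}, every market $\nu$ of level $\ell$ and every $z\in Z$ satisfy
\begin{equation}\label{eq:balance}
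\Big|\sum_{j\in\nu:\,r_j=z}\sigma_j-\mu(z)\Big|\le\mu(z)D_\ell.
\end{equation}
Set $\sigma_{0,1}=1$. For $\ell=1,\dots,N$ in turn, let $\tau_\ell=\varepsilon^2\sigma_{\ell-1,1}/(8B)$ and take $n_\ell$ so large that
\[
\sigma_{\ell,N}\le\tau_\ell\qquad\text{and}\qquad\E D_\ell\le\varepsilon^2\psi(N)\tau_\ell.
\]
The law of large numbers allows this, because the number of markets of level $\ell$ does not depend on $n_\ell$. Scales decrease from each level to the next, so $\sigma_{N,1}$ is the smallest.

Let $\cG$ be the event that $D_\ell\le\tau_\ell$ for all $\ell$. By Markov's inequality it fails with probability at most $\varepsilon\psi(N)$. Hence it fails with probability at most $\varepsilon$ even given the index of the on-path trader in any one seat.

\subsection{What the guarantee requires}

A \emph{test profile} is obtained from a profile in $\cG$ by giving one on-path trader a test type with the same index.

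\begin{lemma}\label{lem:efficient}
At every profile in $\cG$ and every test profile, the path $x$ is the unique efficient allocation. Each trader $j$ on the path has $v_j=\sigma_j(\hc_{r_j}+\hs_{r_j})$ and $|s_j-\sigma_j\hs_{r_j}|\le\varepsilon\sigma_j$.
\end{lemma}
\begin{proof}
By \eqref{eq:balance}, the requests in any market of level $\ell$ use at most $\bar c+B\tau_\ell\le b$ of the commodity. In particular $x\in\Gamma$. Let $S(\nu)=\sum_{j\in\nu}\sigma_j\hs_{r_j}$. For $\nu$ of level $\ell$ we have $|S(\nu)-\bar s|\le2B\tau_\ell$, where the factor $2$ allows for a test type. The commodity terms cancel against the bank's value, so the welfare of $y$ is
\[
Nb+\sum_{\nu\text{ opened by }y}S(\nu)-\varepsilon\sum_j\sigma_j,
\]
where the last sum is over traders in open markets whose request is not met. The dummy allocation has welfare at most $\varepsilon$, while the bank alone gets $Nb\ge1$ when all entries are $\bot$. So we may ignore $\alpha_0$.

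For any $y$, the terms $S(\nu)$ from levels after $\ell$ sum to $(N-\ell)\bar s$ up to an error of $\sum_{k>\ell}2B\tau_k\le\varepsilon\sigma_{\ell,1}/4$. Between two allocations these sums therefore differ by at most $\varepsilon\sigma_{\ell,1}/2$. If $y$ first differs from $x$ at level $\ell$, it misses a request there, so its welfare is below that of $x$ by at least $\varepsilon\sigma_{\ell,1}/2$. This proves uniqueness and the formula for $v_j$.

Now let $j$ be on the path at level $\ell$, and consider the total value of the other agents. An allocation that does not open her market leaves $x$ before level $\ell$. It gives them at most $\OPT-\varepsilon\sigma_{\ell-1,1}/2\le\OPT-\sigma_j\hs_{r_j}$. An allocation that opens her market gives them at most $\OPT-\sigma_j\hs_{r_j}+\varepsilon\sigma_{\ell,1}/2$. Finally, take the allocation that follows $x$ through level $\ell$, except for $\bot$ in her seat, and meets all requests in the markets it opens afterwards. It is feasible and gives them at least $\OPT-\sigma_j\hs_{r_j}-\varepsilon\sigma_{\ell,1}/2$. These bounds on $w(0,\btheta_{-j})$ give the claim about $s_j$.
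\end{proof}

Fix a truthful mechanism that attains $(a,P)$ in this environment, and let $u_j(\btheta)$ be agent $j$'s expected utility. We may assume that expected payments are nonnegative. To see this, add $u_j(0,\btheta_{-j})\ge0$ to the payment of $j$. This preserves IC and the guarantee, and the zero type now pays zero. IR still holds because anyone can report zero. No report has a negative expected payment, since the zero type would otherwise make that report.

\begin{lemma}\label{lem:demand}
Over the random profile, $\frac1N\E[\text{revenue}]\ge\E_\mu P(z,1)-o(1)$.
\end{lemma}
\begin{proof}
On $\cG$, an on-path trader with role $z$ has $(c_j,s_j)/\sigma_j\in z+[0,2\varepsilon]^2$ by Lemma~\ref{lem:efficient}, and she has $\Delta_j=\sigma_j$. By regularity her revenue credit is at least $\sigma_j(P(z,1)-o(1))$. By \eqref{eq:balance} each level thus contributes at least $\E_\mu P(z,1)-o(1)$. Off-path traders contribute $P(0,0,0)=0$. The bank has efficient value at most $2\varepsilon N=2$ and contributes $O(1)$ in absolute value. Outside $\cG$ revenue is nonnegative.
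\end{proof}

Let $g_j(\btheta)$ be the probability that the mechanism opens $j$'s market and serves her. For a level $\ell$ and a role $r$, consider the following experiment. Choose a seat of level $\ell$ and an index $t\in[N]$ uniformly. Draw the random profile conditioned on the on-path trader $j$ in that seat having index $t$. If $r\in Z$, condition also on her role being $r$. If $r\in Q$, instead replace her type by the test type with role $r$ and index $t$. Define
\[
A_\ell(r)=\E[g_j]\qquad\text{and}\qquad U_\ell(r)=\E[u_j/\sigma_j]
\]
under this experiment. By (I2), the law of $(j,t,\btheta_{-j})$ is the same for every $r$.

\begin{lemma}\label{lem:test}
$A_\ell(q)\ge a(q)-o(1)$ for every level $\ell$ and every $q\in Q$.
\end{lemma}
\begin{proof}
Here $Q\neq\emptyset$, so $a(\infty)=1$. With probability at least $1-\varepsilon$ the experiment produces a test profile. At that profile $\Delta_j=\sigma_j$. Every other predictor sees the test type and predicts a contribution of zero. So the guarantee requires welfare at least
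\[
\OPT-\big(1-a(s_j/\sigma_j)\big)\sigma_j(q+\varepsilon),
\]
where $s_j/\sigma_j\in[q,q+2\varepsilon]$ by Lemma~\ref{lem:efficient}. An outcome that does not serve $j$ in an open market has welfare at most $w(0,\btheta_{-j})\le\OPT-\sigma_jq$. Hence $(1-g_j)q\le(1-a(s_j/\sigma_j))(q+\varepsilon)$. Now use the right-continuity of $a$ and $q>0$.
\end{proof}

\subsection{What incentive compatibility allows}

Let $\theta_j$ have role $r$ and scale $\sigma$, and let $\theta'_j$ have role $r'$ and scale $\sigma'$. The commodity term in \eqref{eq:type} is the same for both types. So IC gives
\begin{equation}\label{eq:ic}
u_j(\theta_j,\btheta_{-j})\ge u_j(\theta'_j,\btheta_{-j})+g_j(\theta'_j,\btheta_{-j})\big(\sigma(\hs_r-\varepsilon)-\sigma'\hs_{r'}\big)-\zeta.
\end{equation}
We first show that off-path traders pay for little more than the commodity they receive.

\begin{lemma}\label{lem:off}
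For every $\ell$, we have $\E\sum_j(g_j\sigma_j\hs_{r_j}-u_j)\le O(\varepsilon)$, where the sum is over the off-path traders of level $\ell$.
\end{lemma}
\begin{proof}
Define
\[
G(z,t)=\frac1{n_\ell}\sum_{j\text{ of level }\ell}\E\big[g_j\one[j\text{ is off the path}]\ \big|\ j\text{ has label }(z,t)\big],
\]
and define $V(z,t)\ge0$ in the same way with $u_j/\sigma_j$ in place of $g_j$. By \eqref{eq:scales}, the quantity to be bounded equals
\[
\frac1N\sum_z\mu(z)\sum_{t=1}^N\big(G(z,t)\hs_z-V(z,t)\big).
\]
At most one market of level $\ell$ is open, and it has at most $n_\ell\varphi(z,t)(1+D_\ell)$ traders with label $(z,t)$. So $G(z,t)\le1+\E D_\ell\le2$.

By (I1), we can couple the profiles in which an off-path trader $j$ has labels $(z,t+1)$ and $(z,t)$ so that $\btheta_{-j}$ is the same in both. Apply \eqref{eq:ic}, divide by $\sigma_{\ell,t+1}$, and sum over $j$. By the choice of $\zeta$,
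\[
V(z,t+1)\ge G(z,t)(\hs_z-\varepsilon-\varepsilon\hs_z)-\varepsilon\ge G(z,t)\hs_z-O(\varepsilon).
\]
The sum over $t$ is therefore at most $G(z,N)\hs_z+N\cdot O(\varepsilon)=O(1)$.
\end{proof}

For $\ell\le N$, let $\pi_\ell$ be the probability that the on-path market of level $\ell$ is opened, over both the random profile and the mechanism. Let $\pi_{N+1}$ be the probability that the allocation is $x$. The next lemma compares level $\ell$ to a fee mechanism, treating an earlier departure from the path as a fee of zero.

\begin{lemma}\label{lem:on}
For every $\ell$ there is a distribution $F_\ell$ on $[0,B+1]$ with $F_\ell(\hs_q)\ge A_\ell(q)$ for all $q\in Q$ and
\[
P_{F_\ell}(\hc_z,\hs_z,1)\ge A_\ell(z)(\hc_z+\hs_z)-U_\ell(z)+(1-\pi_\ell)\hc_z-O(\varepsilon)\qquad\text{for all }z\in Z.
\]
\end{lemma}
\begin{proof}
Couple the experiments for two roles $r,r'$ so that $(j,t,\btheta_{-j})$ agrees. Then \eqref{eq:ic} gives
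\begin{equation}\label{eq:avgic}
U_\ell(r)\ge U_\ell(r')+A_\ell(r')(\hs_r-\hs_{r'})-2\varepsilon.
\end{equation}
Let $h(s)=\max\{A_\ell(r):\hs_r\le s\}$, with $\max\emptyset=0$. We claim that $U_\ell(r)\ge\int_0^{\hs_r}h-2\varepsilon k_r$, where $k_r$ counts the roles $r'$ with $\hs_{r'}<\hs_r$. If $k_r=0$ this is IR. Otherwise let $r'$ maximize $A_\ell$ among those roles. Then $h=A_\ell(r')$ on $[\hs_{r'},\hs_r)$, and the claim follows from \eqref{eq:avgic} by induction on $k_r$.

By \eqref{eq:scales}, $\mu(z)A_\ell(z)$ is the expected sum of $\sigma_jg_j$ over on-path traders of level $\ell$ and role $z$. By \eqref{eq:balance} this is at most $\mu(z)(\pi_\ell+\E D_\ell)$. Hence $A_\ell(z)\le\pi_\ell+\varepsilon$.

Define $F_\ell=\min\{1,1-\pi_\ell+h\}$ on $[0,B+1)$, and put the remaining mass at $B+1$. Then $F_\ell(\hs_q)\ge A_\ell(q)$. Moreover,
\[
F_\ell(\hs_z)\ge1-\pi_\ell+A_\ell(z)-\varepsilon,\qquad
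\int_0^{\hs_z}F_\ell\le(1-\pi_\ell)\hs_z+U_\ell(z)+O(\varepsilon).
\]
Substitute these bounds into $P_F(c,s,1)=(c+s)F(s)-\int_0^sF$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
(a) Revenue equals welfare minus total utility. The dummy allocation has welfare at most $\varepsilon$. In any other outcome, the welfare from level $\ell$ is at most the sum of two parts. The first is $\sum_j\sigma_j\hs_{r_j}$ over the served traders in the open market. The second is the amount of that level's commodity held by the served traders and the bank, which is always at most $b$.

With probability $\pi_{\ell+1}$ the allocation agrees with $x$ through level $\ell$. If $\cG$ also holds, the second part is then at most $2\varepsilon+\sum_j\sigma_j\hc_{r_j}$, where the sum is over the served on-path traders of level $\ell$. Take expectations, discard the bank's utility, and apply \eqref{eq:scales} and Lemma~\ref{lem:off}. This gives
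\[
\E[\text{revenue}]\le\sum_{\ell=1}^N\Big(\E_\mu\big[A_\ell(z)(\hc_z+\hs_z)-U_\ell(z)\big]+(1-\pi_{\ell+1})\bar c+O(\varepsilon)\Big).
\]
By Lemma~\ref{lem:on}, term $\ell$ is at most $\E_\mu P_{F_\ell}(\hc_z,\hs_z,1)+(\pi_\ell-\pi_{\ell+1})\bar c+O(\varepsilon)$. The differences $\pi_\ell-\pi_{\ell+1}$ sum to at most $1$. Let $F^{(N)}=\frac1N\sum_\ell F_\ell$. Lemmas~\ref{lem:demand} and~\ref{lem:test} now give
\[
\E_\mu P_{F^{(N)}}(\hc_z,\hs_z,1)\ge\E_\mu P(z,1)-o(1),\qquad F^{(N)}(q+\varepsilon)\ge a(q)-o(1)\quad(q\in Q).
\]
Along a subsequence, $F^{(N)}$ converges weakly to a distribution $F$ on $[0,B+1]$. For each $s\ge0$ we then have $\limsup F^{(N)}(s+1/N)\le F(s)$ and $\int_0^{s+1/N}F^{(N)}\to\int_0^sF$. So $F$ is as required.

(b) Use the same construction with $Z=\{(c,s)\}$ and $Q=\emptyset$, but set all shares and all predicted contributions to zero. The proof of Lemma~\ref{lem:demand} gives expected revenue at least $N(P(c,s,0)-o(1))$. Now every trader's label is independent of the other types. So the proof of Lemma~\ref{lem:off} applies to the sum over all traders of a level. The commodity contributes at most $b$ per level, so expected revenue is at most $N(c+O(\varepsilon))$. Let $N\to\infty$.
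\end{proof}

\section{Optimal error tolerance}\label{sec:tolerance}

We now turn to target~\eqref{eq:target}, which we require at every profile.

\subsection{Guarantees independent of the number of agents}

\begin{theorem}\label{thm:half}
Let $\rho,C>0$. Every environment has a truthful mechanism satisfying \eqref{eq:target} if and only if
\[
C\ge\rho\qquad\text{and}\qquad\rho+(\rho+C)\ln\Big(1+\frac\rho C\Big)\le1.
\]
In that case a welfare consistent $\cM_F$ satisfies \eqref{eq:target}. Whatever the errors, it also obtains welfare at least $\rho\cdot\OPT$ and revenue at least $\rho$ times that of VCG.
\end{theorem}
\begin{proof}
The target is the regular guarantee with $a\equiv0$ and $P(c,s,\Delta)=\rho(c+s)-C|\Delta-s|$. Let $s_0=C/(\rho+C)$.

Suppose it is attainable, and take $F$ from Theorem~\ref{thm:main}. The inequality $P\le P_F$ at $(0,1,0)$ gives $C\ge\rho$. At $(c,0,1)$ with $c\to\infty$ it gives $F(0)\ge\rho$. At $(0,s,1)$ it gives $R_F(s)\ge(\rho+C)s-C$ for $s\le1$, and so $R_F(s)\ge\rho$ for $s\ge1$. By \eqref{eq:budget},
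\[
1\ge\rho+\int_{s_0}^1\frac{(\rho+C)s-C}{s^2}\,ds+\int_1^\infty\frac{\rho}{s^2}\,ds=\rho+(\rho+C)\ln\frac1{s_0}.
\]

Conversely, let $F$ have density $(\rho+C)/x$ on $[s_0,1]$. Put the remaining mass, which is at least $\rho$, at $0$. Then $R_F(s)=((\rho+C)s-C)^+$ for $s\le1$ and $R_F(s)=\rho$ for $s\ge1$. Since $C\ge\rho$, we get $R_F(s)\ge\rho s-C|1-s|$ for all $s$. As $F\ge\rho$ and $F(1)=1$, all the claims follow from Theorem~\ref{thm:fee}.
\end{proof}

For example, revenue $0.45\,\OPT-\sum_i|\err_i|$ is attainable. The term $(\rho+C)\ln(1+\rho/C)$ exceeds $\rho$ and tends to $\rho$ as $C\to\infty$. So a suitable $C$ exists exactly when $\rho<1/2$.

\begin{remark}\label{rem:single}
There is no such barrier in a single-item auction. There the winner's VCG payment is the highest competing bid, which is known from $\btheta_{-i}$. Offer the highest bidder the price $\max\{c_i,X\widetilde w_i\}$, where $X$ has density $(\rho+C)/x$ on $[s_0,1]$ and its remaining mass at $0$. By the calculation above, she pays at least $\rho v_i-C|\widetilde w_i-v_i|$ in expectation. This needs only $C\ge\rho$ and $(\rho+C)\ln(1+\rho/C)\le1$, which allows every $\rho<1$. So Theorem~\ref{thm:main} cannot be proved by restricting to single-item auctions.
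\end{remark}

\subsection{Nearly full revenue with $n$ agents}

To pass the barrier, we scale the discount on the predicted contribution by the predicted welfare per agent. For $0<\delta\le1/2$, let $\cM^\delta$ be the fee mechanism with
\[
f_i=(\Delta_i-d_i)^+,\qquad d_i\text{ uniform on }[0,2\delta\widetilde w_i/n].
\]
It is truthful and welfare consistent.

\begin{theorem}\label{thm:upper}
Let $\eta=\max_i\err_i^+$. Mechanism $\cM^\delta$ satisfies
\[
\E[\text{welfare}]\ge\OPT-\frac{n\eta}{2\delta},\qquad
\E[\text{revenue}]\ge(1-\delta)\OPT-\sum_i\err_i^--\frac{n\eta}{2\delta}.
\]
In particular, it satisfies \eqref{eq:target} with $\rho=1-\delta$ and $C=n/(2\delta)$.
\end{theorem}
\begin{proof}
We may assume $\OPT>0$. Agent $i$ is excluded only if $d_i<\err_i$. This requires $\widetilde w_i>\OPT$, so it has probability at most $n\eta/(2\delta\,\OPT)$. Multiplying by $v_i$ and summing gives the welfare bound.

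Write $d_i=2\delta X_i(\OPT+\err_i)/n$ with $X_i$ uniform on $[0,1]$. Since $2\delta X_i/n\le1$, the utility of agent $i$ is
\[
(s_i-f_i)^+\le(d_i-\err_i)^+\le2\delta X_i\,\OPT/n+\err_i^-.
\]
So expected total utility is at most $\delta\,\OPT+\sum_i\err_i^-$. Subtract this from the welfare.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $n\ge2$ and $0<\delta\le2^{-8}$. There is an environment with $n$ agents and $n$ allocations in which every truthful mechanism satisfying \eqref{eq:target} with $\rho=1-\delta$ has $C\ge2^{-12}n/\delta$.
\end{theorem}
\begin{proof}
Let $\Gamma=\{\alpha_1,\dots,\alpha_n\}$ and $\eta=64\delta\le1/4$. The predictor for agent $k$ outputs the types that make the efficient welfare at least a threshold. The threshold is $4n$ if all entries of $\btheta_{-k}$ are positive, and $4n-\eta$ otherwise.

Draw independent uniform bits $t_k$ and $\xi_{kj}$ for $k\ne j$, and set
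\[
\theta_k[\alpha_j]=1+t_k+\xi_{kj}\quad(j\ne k),\qquad\theta_k[\alpha_k]=4n-\sum_{m\ne k}\theta_m[\alpha_k]\ge n+3.
\]
Every allocation has welfare $4n$ and every error is zero. So the utilities sum to at most $4n\delta$. Fix an agent $i$ whose expected utility, averaged over the bits, is at most $4\delta$.

Form $\btheta'$ by lowering $\theta_i[\alpha_i]$ by $\eta$ and setting her other values to zero. At $\btheta'$ we have $\OPT=4n-\eta$ and $\err_i=\eta$, and all other errors are zero. Let $q$ be the probability that at $\btheta'$ the mechanism chooses $\alpha_i$ and serves $i$. By reporting $\theta_i'$, type $\theta_i$ gets utility at least $\eta q$. Hence $\E q\le4\delta/\eta=1/16$.

For $k\ne i$, let $g_k$ be the probability that at $\btheta'$ agent $k$ is served under an allocation other than $\alpha_i$. Choosing $\alpha_i$ and excluding $i$ loses welfare at least $n-1$. Under any other allocation, each excluded $k\neq i$ loses at least $1$. So, for each setting of the bits, the expected welfare at $\btheta'$ falls short of $\OPT$ by at least $\sum_{k\ne i}(1-q-g_k)$. Every term of this sum is nonnegative.

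Let $E_k$ be the event $(t_k,t_i,\xi_{ki})=(0,1,1)$, which has probability $1/8$. Change these three bits to $(1,0,0)$. This preserves $t_k+t_i$ and $t_k+\xi_{ki}$, and therefore leaves $\btheta'_{-k}$ and $\theta_k[\alpha_i]$ unchanged. It raises all other values of agent $k$ by $1$. By IC and IR, her utility after the change is at least the value of $g_k$ before it. Thus $\E[u_k(\btheta')]\ge\E[\one_{E_k}g_k]$.

Adding the welfare shortfall and the utilities at $\btheta'$ gives
\[
\E[\OPT-\text{revenue}]\ge\sum_{k\ne i}\E[\one_{E_k}(1-q)]\ge\frac{n-1}{16}\ge\frac n{32}.
\]
By \eqref{eq:target}, the left side is at most $4n\delta+C\eta\le n/64+64\delta C$. So $C\ge2^{-12}n/\delta$.
\end{proof}

\subsection{Comparison with $\cM_{L,\gamma}$}

\begin{proposition}\label{prop:compare}
Consider one agent, one allocation, and the prediction $[1,\infty)$. Let $\delta\le1/8$. If some tuning of $\cM_{L,\gamma}$ satisfies \eqref{eq:target} with $\rho=1-\delta$, then $C\ge e^{1/(3\delta)}/13$.
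\end{proposition}
\begin{proof}
The price is $1-L^{-k}$ with $k$ uniform on $\{0,\dots,K\}$. At value $1$ the target gives $\E L^{-k}\le\delta$. The term $k=0$ alone shows that $K+1\ge8$. Let $d=L^{-(K+1)/2}$. The event $L^{-k}>d$ has probability between $1/2$ and $9/16$, so $d\le2\delta\le1/4$. Viewing $\E L^{-k}$ as a left Riemann sum of a decreasing function, we get
\[
\delta\ge\int_0^1d^{2x}\,dx=\frac{1-d^2}{2\ln(1/d)}\ge\frac1{3\ln(1/d)}.
\]
At value $s=1-2d\ge1/2$ the agent is served with probability at most $9/16$. The target then requires $2dC\ge(7/8-9/16)s\ge5/32$. Hence $C\ge1/(13d)\ge e^{1/(3\delta)}/13$.
\end{proof}

\section{Other forms of side information}\label{sec:other}

Suppose now that there are no predictors, but that types are known to lie in $[1,H]^\Gamma$. Then $s_i\in[1,H]$, whatever the dimension of the type. This observation reduces the setting of~\cite[Section~5.2]{BPS} to a pricing problem for one buyer. The calculation is the one behind the single-item trade-off between consistency and robustness in~\cite{CK}. Revenue never exceeds welfare, so we only consider $\rho\le\beta$.

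\begin{theorem}\label{thm:bounded}
Let $0<\rho\le\beta\le1$. For types in $[1,H]^\Gamma$, truthful mechanisms can obtain welfare $\beta\cdot\OPT$ and revenue $\rho\cdot\OPT$ for all $n$ and $\Gamma$ if and only if
\[
\beta+\rho\ln\max\{1,\rho H/\beta\}\le1.
\]
The condition is necessary already for one-dimensional types.
\end{theorem}
\begin{proof}
Let $s_1=\beta/\rho$. If $s_1\ge H$, the condition holds, and the constant fee $1$ gives welfare $\OPT$ and revenue at least $\OPT/H$. More precisely, it gives payment $c_i+1\ge c_i+\rho s_i\ge\rho v_i$, because $\rho H\le\beta\le1$.

Now let $s_1<H$, and suppose the condition holds. Draw each fee with density $\rho/x$ on $[s_1,H]$, and put the remaining mass, which is at least $\beta$, at $1$. Each agent is served with probability at least $\beta$. Her expected payment is at least $\beta c_i+\beta+\rho(s_i-s_1)^+\ge\rho v_i$.

For necessity, take one agent and one allocation. Let $g(s)$, $p(s)$, and $u(s)=sg(s)-p(s)$ be her service probability, payment, and utility at value $s$. IC implies that $u$ is Lipschitz with $u'=g\ge\beta$ almost everywhere. So $u(s_1)/s_1\ge\beta(s_1-1)/s_1=\beta-\rho$. Also $(u(s)/s)'=p(s)/s^2\ge\rho/s$ almost everywhere. Therefore
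\[
1\ge g(H)=\frac{u(H)}H+\frac{p(H)}H\ge\beta+\rho\ln\frac H{s_1}.\qedhere
\]
\end{proof}

The point $\beta=\rho=1/(1+\ln H)$ improves both ratios of~\cite[Theorem~5.3]{BPS} for every $k$ and every $H\ge16$. For such $H$ one can also have welfare $\OPT/2$ together with revenue $\OPT/(2\ln H)$.

\section{Conclusions and future research}

Among regular guarantees that hold in all environments, VCG with a random entry fee attains the whole welfare--revenue frontier. Affine maximizers and other inefficient allocation rules cannot enlarge that frontier, although they may help in particular environments.

Two questions remain open. The first concerns guarantees that depend on $n$. For $1/2\le\rho<1-2^{-8}$, our results show that the best $C$ in \eqref{eq:target} is unbounded in $n$ and is $O(n)$, but they do not determine its growth. The environments of Section~\ref{sec:hard} are far too large to give a linear lower bound. The second is whether Theorem~\ref{thm:main} extends beyond our class of guarantees, for example to those that are not scale invariant or in which the welfare fraction $a$ also depends on the VCG payment.

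\end{document}
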